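\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Hn{\mathbb{H}^n}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cV{\mathcal{V}}
\newcommand\one{\mathbf{1}}
\newcommand\ep{\varepsilon}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\Mb{\textup{(M$_b$)}}
\newcommand\MI{\textup{(MI$_b$)}}
\newcommand\Ik{\textup{(I$_\kappa$)}}

\begin{document}

\title[$H^1$ and $BMO$ without local doubling]
{Interpolation of $H^1$ and $BMO$ on metric measure spaces without local doubling}
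\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a metric measure space of infinite measure, and the spaces $H^1$ and $BMO$ defined by its balls of radius at most $b$. Carbonaro, Mauceri and Meda proved a Fefferman--Stein inequality and an interpolation theorem for these spaces, assuming local doubling, an approximate midpoint property and an isoperimetric property. We discard the midpoint property and replace local doubling by the boundedness of the centred maximal operator on a single $L^q$. Under this assumption the Fefferman--Stein inequality, for the centred sharp function and all $p$ in $(0,\infty)$, is equivalent to an isoperimetric inequality for averages, and it implies that the spaces $L^p$, $1<p<\infty$, interpolate between $H^1$ and $BMO$. On locally doubling spaces, and on arbitrarily weighted complete manifolds with sectional curvature bounded below, interpolation holds at some finite scale if and only if the metric isoperimetric inequality holds at some scale. On Euclidean and real hyperbolic spaces our constants do not depend on the dimension. In particular, the decreasing rearrangement is bounded on $BMO(\R^n)$ uniformly in $n$, which answers a question of Burchard, Dafni and Gibara.
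\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\rho,\mu)$ be a metric measure space with $\mu(M)=\infty$. Given a scale $b$ in $(0,\infty]$, one may define an atomic Hardy space $H^1_b(\mu)$, a space $BMO_b(\mu)$ and a sharp function $f^{\sharp,b}$ by means of the balls of radius at most $b$. When $M=\R^n$ and $b=\infty$, C.~Fefferman and E.M.~Stein \cite{FS} proved that
\begin{equation}\label{f: FS}
\norm{f}{p}\le C\,\norm{f^{\sharp,b}}{p}\qquad\forall f\in L^p(\mu),
\end{equation}
for $1<p<\infty$, and deduced that $H^1$ and $BMO$ may replace $L^1$ and $L^\infty$ as endpoints in complex interpolation.

A.~Carbonaro, G.~Mauceri and S.~Meda \cite[Thms~7.3 and~7.4]{CMM}, extending work of A.D.~Ionescu \cite{I} on rank one symmetric spaces, obtained these results for large finite $b$ on certain spaces of exponential growth. They assume that $\mu$ is locally doubling, that $M$ has approximate midpoints, and that $M$ has an isoperimetric property~(I), recalled in Section~\ref{s: Geom}. Their proof uses dyadic cubes, and their constants depend on the local doubling constants, which are at least $2^n$ on a manifold of dimension $n$.

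The subsequent developments known to us either keep local doubling or change the spaces. The first group includes the theories for finite measures \cite{CMM2}, for graphs \cite{CM} and for the Laplacian with drift \cite{BuL}. In the second group are the spaces of Goldberg type \cite{Ta,MV}, which need local doubling but no isoperimetric assumption, and the martingale spaces of J.M.~Conde-Alonso, T.~Mei and J.~Parcet \cite{CMP}. For nondoubling measures on $\R^n$ and cubes of all sizes, see \cite{MMNO,L,To}. The arguments there rely on covering theorems, and the constants depend on $n$.

Our aim is to show that neither doubling nor a covering theorem is needed. We assume that the \emph{centred} maximal operator at scale $b$ is bounded on $L^q(\mu)$ for one finite~$q$. We then prove that \eqref{f: FS} holds, for the \emph{centred} sharp function and all $p$ in $(0,\infty)$, if and only if $M$ has a ``mean isoperimetric property'' (Theorem~\ref{t: sharp}). This property requires that, for each set $E$ of finite measure, the centres of the balls which are substantially shared between $E$ and its complement fill a set of measure at least a fixed multiple of $\mu(E)$. When it holds,
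$$
\bigl(H^1_b(\mu),BMO_b(\mu)\bigr)_{[\theta]}=L^{1/(1-\theta)}(\mu),\qquad 0<\theta<1,
$$
and there are similar formulae with a Lebesgue space at one end and for the real method (Theorem~\ref{t: interpolation}).

The proof compares two level sets of $|f|$. The set $G$ where $|f|$ lies between the two levels separates the large values from the small ones. A ball shared between the larger level set and its complement must either contain a fixed proportion of $G$ or carry a large oscillation of $f$, and the maximal inequality controls the centres of the balls of the first kind. The splitting into three sets comes from the work of M.~Cwikel, Y.~Sagher and P.~Shvartsman \cite{CSS} on the John--Nirenberg inequality. Dilating a ball until an average reaches a prescribed value is a device used in \cite{MMNO,L}, and oscillations of exponent less than one go back to J.-O.~Str\"omberg \cite{Str}. The new step is to apply the centred maximal inequality to $G$ instead of selecting a subfamily of balls.

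In Section~\ref{s: (I)} we return to property (I). We consider a class of ``locally regular'' spaces, which contains all locally doubling spaces and all complete manifolds with sectional curvature bounded below endowed with an arbitrary weight. In this class \eqref{f: FS} and interpolation, at some finite scale, are each \emph{equivalent} to the validity of the inequality in (I) at a single scale (Theorem~\ref{t: equivalence}). Under the full property (I) they hold at every finite scale. This contains the two theorems of \cite{CMM} quoted above and provides a converse.

Since centred maximal operators often satisfy $L^2$ bounds independent of the dimension, our results give new information in the most classical examples too (Section~\ref{s: Applications}). We obtain \eqref{f: FS} for $p\ge1$, with $C$ an absolute multiple of $p$, on $\R^n$ with any norm when $b=\infty$, and on the hyperbolic space $\Hn$ when $b\ge n^{-1/2}$. The order of this threshold is optimal. Dimension free estimates are known for $BMO$ spaces defined by semigroups \cite{JM,Me,SZ}, but the known comparison with oscillations over balls costs a factor $\sqrt n$ (see \cite{VZZ}).

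We also consider the inequality $\norm{f^*}{BMO(\R^+)}\le C_n\norm{f}{BMO(\R^n)}$ for the decreasing rearrangement, which stems from \cite{BDS}. A.~Burchard, G.~Dafni and R.~Gibara \cite{BDG} proved it with $C_n=2(1+2\sqrt{n-1})$, the best bound we know of, and asked whether $C_n$ can be taken independent of $n$. We show that it can. This result concerns the whole space. It does not settle the problem in \cite{CSS} of a dimension free John--Nirenberg inequality on a cube.

\section{Geometric assumptions}\label{s: Geom}

Throughout, $\mu$ is a Borel measure on the metric space $(M,\rho)$ such that $\mu(M)=\infty$ and every open ball $B(x,r)$ has finite positive measure. Consequently $M$ is unbounded and separable, and $\mu$ is outer regular. All sets and functions are Borel, and $\norm{\cdot}{p}$ is the (quasi) norm of $L^p(\mu)$.

Fix $b$ in $(0,\infty]$. We write $\cB_b$ for the family of open balls of finite radius at most~$b$, and call $f$ locally integrable if it is integrable on each of them. Let $f_B$ be the mean of $f$ on $B$, put $\cA_rf(x)=f_{B(x,r)}$, and define
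$$
\cM_bf(x)=\sup_{r\le b}\cA_r|f|(x),\qquad
f^{\sharp,b}(x)=\sup_{r\le b}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f-f_{B(x,r)}|\wrt\mu .
$$
Integrals over $B(x,r)$ are left continuous in $r$, so rational radii suffice in all such suprema, which are therefore measurable. Our sharp function is pointwise no larger than the noncentred one of \cite{CMM}.

We use two kinds of boundary layer. For $\kappa>0$ and $0<\ep<1/2$ set
\begin{align*}
A_\kappa&=\{x\in A:\rho(x,A^c)\le\kappa\},\\
\partial^b_\ep E&=\{x\in M:\ep<\cA_r\one_E(x)<1-\ep\text{ for some }r\le b\}.
\end{align*}
We shall consider the properties below.
\begin{enumerate}
\item[(i)] \emph{Maximal property} \Mb: for some $q$ in $(1,\infty)$ and $K\ge1$,
$$
\norm{\cM_bf}{q}\le K\norm{f}{q}\qquad\forall f\in L^q(\mu).
$$
\item[(ii)] \emph{Mean isoperimetric property} \MI: for some $\ep$ in $(0,1/2)$ and $\sigma$ in $(0,1]$, every set $E$ of finite measure satisfies
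$$
\mu(\partial^b_\ep E)\ge\sigma\,\mu(E).
$$
\item[(iii)] \emph{Isoperimetric property at scale $\kappa$}, denoted \Ik: for some $c$ in $(0,1)$, every bounded open set $A$ satisfies
$$
\mu(A_\kappa)\ge c\,\mu(A).
$$
\item[(iv)] \emph{Local regularity}: for every finite $b$ property \Mb\ holds, there is a constant $J_b$ such that
\begin{equation}\label{f: jump}
\mu(\{y:\rho(x,y)\le r\})\le J_b\,\mu(B(x,r))\qquad\forall x\in M\quad\forall r\le b,
\end{equation}
and there is an integer $N_b$ such that no ball of radius $b$ contains more than $N_b$ points at mutual distances at least $b/3$.
\end{enumerate}

\begin{remark}
Property (I) of \cite{CMM} means that \Ik\ holds for all small $\kappa$, with $c$ proportional to $\kappa$. A single \Ik\ is a weaker condition. For instance, on a graph of bounded degree $A_\kappa$ is empty when $\kappa<1$, whereas (I$_1$) amounts to the positivity of the Cheeger constant. As in \cite{CMM}, $\mu$ is called locally doubling if $\mu(B(x,2r))/\mu(B(x,r))$ is bounded for $x$ in $M$ and $r$ in any bounded range.
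\end{remark}

\begin{remark}
Section~\ref{s: spaces} requires none of these properties. Section~\ref{s: sharp} uses only (i) and (ii), and its estimates involve only the constants $q$, $K$, $\ep$ and $\sigma$, mostly through
$$
T=(2K/\ep)^q\qquad\text{and}\qquad\Lambda=(2/\ep)^q\,T=(4K/\ep^2)^q .
$$
The constants $J_b$ and $N_b$ serve only to verify (ii).
\end{remark}

\section{Preliminary results}\label{s: Preliminary}

We first exhibit two classes of locally regular spaces. The arguments are the classical ones of Vitali and Besicovitch.

\begin{proposition}\label{p: regular}
The space $M$ is locally regular in each of these cases:
\begin{enumerate}
\item[(i)] $\mu$ is locally doubling;
\item[(ii)] $M$ is a complete Riemannian manifold with sectional curvature bounded below, and $\mu$ has a positive locally integrable density with respect to the Riemannian measure.
\end{enumerate}
\end{proposition}

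\begin{proof}
Consider case (i). The $5r$-covering lemma shows that $\cM_b$ is of weak type~$1$, hence bounded on $L^2(\mu)$, and \eqref{f: jump} is clear. If the points $x_j$ of $B(x,b)$ have mutual distances at least $b/3$, then the balls $B(x_j,b/6)$ are disjoint subsets of $B(x,2b)$. Since $B(x,2b)\subset B(x_j,3b)$, each of them carries a fixed fraction of the measure of $B(x,2b)$. This bounds their number.

In case (ii) spheres are null sets, so $J_b=1$. The existence of $N_b$ is a metric property. It follows from the argument above applied to the Riemannian measure, which is locally doubling by the Bishop--Gromov theorem.

To check \Mb, rescale so that the curvature is at least $-1$. Take two balls in $\cB_b$, with centres $x$ and $x'$, neither of which contains the centre of the other, and a point $y$ lying in both. Put $s=\rho(y,x)$ and $s'=\rho(y,x')$, with $s\ge s'$, say. Then $\rho(x,x')>s$, and so $s'>0$. Let $\gamma$ be the angle at $y$ between minimal geodesics to $x$ and $x'$. Toponogov's hinge theorem gives
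$$
\cosh s<\cosh\rho(x,x')\le\cosh s\cosh s'-\sinh s\sinh s'\cos\gamma,
$$
so that
$$
\cos\gamma<\frac{\tanh(s'/2)}{\tanh s}\le\frac{1+\tanh^2(b/2)}2<1 .
$$
Hence a family of balls in $\cB_b$, none of which contains the centre of another, has overlap at most $L$, where $L$ depends only on $b$ and the dimension.

Now let $R$ be a finite subset of $(0,b]$, let $\alpha>0$, and let $\Omega$ be a bounded set each point of which is the centre of a ball $B$ with radius in $R$ and $|f|_B>\alpha$. Select such balls one at a time, always taking one of largest radius among those whose centre is not yet covered. As $\Omega$ is totally bounded, the process stops. The selected balls cover $\Omega$ and none contains the centre of another. Therefore $\mu(\Omega)\le L\norm{f}{1}/\alpha$. Letting $\Omega$ and $R$ increase, we see that $\cM_b$ is of weak type $1$, and so bounded on $L^2(\mu)$.
\end{proof}

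The next lemma reduces \MI\ to a one-sided estimate at one radius.

\begin{lemma}\label{l: crossing}
Suppose that \Mb\ and \eqref{f: jump} hold, that $0<\ep<1/(J_b+1)$, and that $r\le b$. If $E$ has finite measure, then almost every $x$ in $E$ for which $\cA_r\one_E(x)<1-\ep$ lies in $\partial^b_\ep E$.
\end{lemma}

\begin{proof}
If $U$ is an open set containing $E$, then
$$
\limsup_{t\to0}\cA_t\one_{E^c}(x)\le\cM_b\one_{U\setminus E}(x)\qquad\forall x\in E.
$$
By \Mb\ and outer regularity, the $L^q$ norm of the right hand side can be made arbitrarily small. Thus $a(t)=\cA_t\one_E(x)$ tends to $1$ as $t\to0$, for almost every $x$ in~$E$.

Fix such an $x$ with $a(r)<1-\ep$, and let $t_0$ be the infimum of those $t$ in $(0,r]$ for which $a(t)<1-\ep$. Then $t_0>0$, and $a(t_0)\ge1-\ep$ by left continuity. So there are radii $t_k\le r$, strictly decreasing to $t_0$, with $a(t_k)<1-\ep$. By \eqref{f: jump},
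$$
\lim_{k\to\infty}a(t_k)\ge a(t_0)/J_b\ge(1-\ep)/J_b>\ep .
$$
Hence $\ep<a(t_k)<1-\ep$ for large $k$.
\end{proof}

\begin{proposition}\label{p: I to MI}
Suppose that $M$ is locally regular and has property \Ik. Then \MI\ holds for every $b\ge3\kappa$.
\end{proposition}

\begin{proof}
Since $\partial^b_\ep E$ increases with $b$, we may take $b=3\kappa$. Choose a positive $\ep<1/(J_b+1)$ with $4\ep N_b\le c$. Given $E$ of finite measure, put
$$
F=\{x\in E:\cA_b\one_E(x)\ge1-\ep\}.
$$
Let $F'$ be a nonempty bounded subset of $F$, and set $A=\{y:\rho(y,F')<2\kappa\}$. This set is open and bounded, and $F'\subset A\setminus A_\kappa$. Hence $\mu(F')\le(1-c)\mu(A)$.

Let $\{x_j\}$ be a maximal subset of $F'$ with mutual distances at least $\kappa$. The balls $B_j=B(x_j,b)$ cover $A$, and their overlap is at most $N_b$. Since $x_j$ is in $F$, we have $\mu(B_j\setminus E)\le2\ep\,\mu(B_j\cap E)$. Therefore
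$$
\mu(A)\le\mu(E)+2\ep\sum_j\mu(B_j\cap E)\le(1+c/2)\,\mu(E).
$$
Letting $F'$ increase to $F$, we get $\mu(F)\le(1-c/2)\mu(E)$. By Lemma~\ref{l: crossing},
$$
\mu(\partial^b_\ep E)\ge\mu(E\setminus F)\ge(c/2)\,\mu(E),
$$
which is \MI.
\end{proof}

\section{The spaces $H^1$ and $BMO$, and duality}\label{s: spaces}

Without approximate midpoints, small balls need not connect the space. Call two balls of $\cB_b$ equivalent if they are joined by a finite chain of balls of $\cB_b$ in which consecutive balls meet. The union of an equivalence class will be called a \emph{component}. The components form a countable open partition of $M$, and each ball of $\cB_b$ lies in one of them. Let $\cN$ be the space of functions which are almost everywhere constant on each component.

\begin{definition}
For $j=1,2$, the space $BMO^j_b(\mu)$ consists of the classes modulo $\cN$ of locally integrable functions $f$ for which
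$$
\norm{f}{BMO^j_b}=\sup_{B\in\cB_b}\Bigl(\frac1{\mu(B)}\int_B|f-f_B|^j\wrt\mu\Bigr)^{1/j}<\infty .
$$
We omit the superscript when $j=1$.
\end{definition}

\begin{definition}
An \emph{atom} is a function $a$ which vanishes off some $B$ in $\cB_b$ and satisfies $\int a\wrt\mu=0$ and $\norm{a}{2}\le\mu(B)^{-1/2}$. The space $H^1_b(\mu)$ consists of the sums $\sum_j\lambda_ja_j$ in $L^1(\mu)$, where the $a_j$ are atoms and $\sum_j|\lambda_j|<\infty$. Its norm is the infimum of $\sum_j|\lambda_j|$ over such representations.
\end{definition}

The approximate midpoint property of \cite{CMM}, with constants $R_0$ and $\beta$, joins any two points by finitely many steps shorter than $b$ as soon as $b>R_0$. So in the setting of that paper, where $b>R_0/(1-\beta)$, there is only one component, and our spaces are the ones defined there.

Absolutely convergent series converge in $H^1_b(\mu)$, so this space is complete. So is $BMO^j_b(\mu)$. Indeed, if two balls $B$ and $B'$ of $\cB_b$ meet, then
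$$
|f_B-f_{B'}|\le\frac{\mu(B)+\mu(B')}{\mu(B\cap B')}\,\norm{f}{BMO_b}.
$$
Hence a Cauchy sequence, normalised to have mean zero on one fixed ball in each component, converges in $L^j(B)$ for every $B$ in $\cB_b$, and therefore in $BMO^j_b(\mu)$.

The usual proof of duality (compare \cite[Section~6]{CMM}) needs no doubling when the exponents of atoms and oscillations are matched. We give it in the form needed below.

\begin{proposition}\label{p: duality}
The formula $\ell_f(\sum_j\lambda_ja_j)=\sum_j\lambda_j\int fa_j\wrt\mu$ defines an isometry $f\mapsto\ell_f$ of $BMO^2_b(\mu)$ onto the dual of $H^1_b(\mu)$. Moreover, $\ell_f(g)=\int fg\wrt\mu$ whenever $g$ is in $H^1_b(\mu)$ and $fg$ is integrable.
\end{proposition}

\begin{proof}
The supremum of $|\int fa\wrt\mu|$ over all atoms equals $\norm{f}{BMO^2_b}$. The truncation $f_k=f\min(1,k/|f|)$ is the composition of $f$ with a $1$-Lipschitz map, so its norm in $BMO^2_b(\mu)$ is at most that of $f$. If $g=\sum_j\lambda_ja_j$, then by dominated convergence
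$$
\int f_kg\wrt\mu=\sum_j\lambda_j\int f_ka_j\wrt\mu\longrightarrow\sum_j\lambda_j\int fa_j\wrt\mu .
$$
Thus $\ell_f$ is well defined, has the same norm as $f$, and is given by the integral when $fg$ is integrable.

Conversely, let $\ell$ be a bounded functional on $H^1_b(\mu)$. Write $e_E=\one_E/\mu(E)$. If $B$ and $B'$ meet, then $e_B-e_{B\cap B'}$ and $e_{B'}-e_{B\cap B'}$ are multiples of atoms. Fix a component and a ball $B_0$ of $\cB_b$ in it. For every other such ball $B$ it follows that $e_B-e_{B_0}$ is in $H^1_b(\mu)$. Hence $g\mapsto g-(\int g\wrt\mu)\,e_{B_0}$ is bounded from $L^2(B)$ to $H^1_b(\mu)$, and there is $f^B$ in $L^2(B)$ such that
$$
\ell\Bigl(g-\Bigl(\int g\wrt\mu\Bigr)e_{B_0}\Bigr)=\int f^Bg\wrt\mu\qquad\forall g\in L^2(B).
$$
The left hand side does not involve $B$, so the functions $f^B$ agree on overlaps. By separability they patch together, on all the components, to a function $f$ with $\ell(a)=\int fa\wrt\mu$ for every atom $a$. Then $f$ is in $BMO^2_b(\mu)$ and $\ell=\ell_f$.
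\end{proof}

\section{The sharp function and interpolation}\label{s: sharp}

In this section $b$ is in $(0,\infty]$ and $M$ has property \Mb. It is convenient to use a smaller sharp function. Define
$$
\omega(f,B)=\Bigl(\frac1{\mu(B)^2}\int_B\int_B|f(y)-f(y')|^{1/q}\wrt\mu(y)\wrt\mu(y')\Bigr)^q
$$
and $Sf(x)=\sup_{r\le b}\omega(f,B(x,r))$. Then
\begin{equation}\label{f: S}
Sf\le2f^{\sharp,b}\qquad\text{and}\qquad\norm{Sf}{s}\le(2K)^q\,\norm{f}{s}\quad\forall s\in[1,\infty).
\end{equation}
The first estimate follows from Jensen's inequality. The second follows from \Mb, because
$(Sf)^s\le2^{qs}(\cM_b|f|^{1/q})^{qs}\le2^{qs}(\cM_b|f|^{s/q})^q$.

We write $m(\alpha)=\mu(\{|f|>\alpha\})$. The following distributional inequality is the key to all our estimates.

\begin{lemma}\label{l: distribution}
Suppose that \Mb\ and \MI\ hold. If $\alpha\ge0$, $m(\alpha)<\infty$ and $h>0$, then
\begin{equation}\label{f: distribution}
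\sigma\,m(\alpha)\le\mu\bigl(\{Sf\ge(\ep/2)^qh\}\bigr)+T\,\bigl(m(\alpha)-m(\alpha+h)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\{|f|>\alpha\}$ and $G=\{\alpha<|f|\le\alpha+h\}$. We claim that
$$
\partial^b_\ep E\subset\{Sf\ge(\ep/2)^qh\}\cup\{\cM_b\one_G>\ep/2\}.
$$
The claim implies \eqref{f: distribution}, for the set on the left has measure at least $\sigma m(\alpha)$ by \MI, and the last set has measure at most $T\mu(G)$ by \Mb\ and Chebyshev's inequality.

To prove the claim, take $x$ in $\partial^b_\ep E$ with $\cM_b\one_G(x)\le\ep/2$. There is a ball $B$ in $\cB_b$, centred at $x$, for which $a=\mu(B\cap E)/\mu(B)$ lies in $(\ep,1-\ep)$. The proportion of $B$ occupied by $E\setminus G$ is at least $a-\ep/2\ge a/2$, and that occupied by $E^c$ is $1-a$. If one of $y$, $y'$ is in $E\setminus G$ and the other is in $E^c$, then $|f(y)-f(y')|\ge h$. Thus
$$
\omega(f,B)^{1/q}\ge a(1-a)\,h^{1/q}\ge(\ep/2)\,h^{1/q},
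$$
and the claim follows.
\end{proof}

\begin{theorem}\label{t: sharp}
Suppose that $M$ has property \Mb. Then these conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ has property \MI;
\item[(ii)] for every $p$ in $(0,\infty)$ there is $C_p$ such that $\norm{f}{p}\le C_p\norm{f^{\sharp,b}}{p}$ for all locally integrable $f$ with $m(\alpha)<\infty$ for every $\alpha>0$;
\item[(iii)] for some $p$ in $(q,\infty)$ such an inequality holds for the indicator functions of all sets of finite measure.
\end{enumerate}
If \textup{(i)} holds, then for $p$ and $f$ as in \textup{(ii)}
\begin{equation}\label{f: main}
\norm{f}{p}\le p\,\Lambda\,(2/\sigma)^{1+1/p}\,\norm{Sf}{p},
\end{equation}
so that one may take $C_p=2p\,\Lambda\,(2/\sigma)^{1+1/p}$.
\end{theorem}

\begin{proof}
Assume (i). In proving \eqref{f: main} we may suppose that $\norm{f}{p}$ is finite. Indeed, the functions $f_k=\min\{(|f|-1/k)_+,k\}$ are in $L^p(\mu)$, increase to $|f|$, and satisfy $Sf_k\le Sf$.

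Let $\gamma=\sigma/(2Tp)$. Put $h=\gamma\alpha$ in \eqref{f: distribution}, multiply by $p\alpha^{p-1}$ and integrate over $(0,\infty)$. We obtain
$$
\sigma\norm{f}{p}^p\le\bigl((\ep/2)^q\gamma\bigr)^{-p}\norm{Sf}{p}^p+T\bigl(1-(1+\gamma)^{-p}\bigr)\norm{f}{p}^p .
$$
Since $1-(1+\gamma)^{-p}\le p\gamma$, the last term is at most $(\sigma/2)\norm{f}{p}^p$. Absorbing it gives \eqref{f: main}, and (ii) follows from \eqref{f: S}.

Evidently (ii) implies (iii). Assume (iii), with constant $C$. Let $E$ have finite measure and put $g=(\one_E)^{\sharp,b}$. The mean oscillation of $\one_E$ on a ball in which $E$ has proportion $a$ is $2a(1-a)$. So $g\le\min(1,2\cM_b\one_E)$ everywhere, and $g\le2\ep$ off $\partial^b_\ep E$, for any $\ep$ in $(0,1/2)$. Therefore
$$
C^{-p}\mu(E)\le\int g^p\wrt\mu\le\mu(\partial^b_\ep E)+(2\ep)^{p-q}(2K)^q\,\mu(E).
$$
Choosing $\ep$ so small that $(2\ep)^{p-q}(2K)^q\le C^{-p}/2$, we obtain (i).
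\end{proof}

Recall that the decreasing rearrangement of $f$ is $f^*(t)=\inf\{\alpha\ge0:m(\alpha)\le t\}$. It is finite on $\R^+$ provided that $m(\alpha)<\infty$ for some $\alpha$, and in this case $f$ is called \emph{rearrangeable}.

\begin{corollary}\label{c: rearrangement}
Suppose that \Mb\ and \MI\ hold. Then every rearrangeable function $f$ in $BMO_b(\mu)$ satisfies
$$
\norm{f^*}{BMO(\R^+)}\le2\sup_{t>0}\frac1t\int_0^t\bigl(f^*(s)-f^*(t)\bigr)\wrt s\le\frac{4\Lambda}\sigma\,\norm{f}{BMO_b}.
$$
\end{corollary}

\begin{proof}
Take any $h>2(2/\ep)^q\norm{f}{BMO_b}$. By \eqref{f: S}, the first term on the right of \eqref{f: distribution} vanishes. Fix $t$ and put $\alpha_0=f^*(t)$, so that $m(\alpha_0)\le t$. Integrate \eqref{f: distribution} over $(\alpha_0,L)$ and let $L\to\infty$. This yields
$$
\int_0^t\bigl(f^*(s)-\alpha_0\bigr)\wrt s=\int_{\alpha_0}^\infty m(\alpha)\wrt\alpha\le\frac T\sigma\int_{\alpha_0}^{\alpha_0+h}m(\alpha)\wrt\alpha\le\frac{Tht}\sigma,
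$$
which proves the second inequality. As for the first, the mean oscillation of $f^*$ on an interval $(t',t)$ is at most twice the mean of $f^*-f^*(t)$ there. Since $f^*$ decreases, this mean is largest when $t'=0$.
\end{proof}

We turn to interpolation. A component $U$ has $\partial^b_\ep U=\emptyset$, so under \MI\ all components have infinite measure. Hence $L^s(\mu)\cap\cN=\{0\}$ for $1\le s<\infty$. We regard these Lebesgue spaces, $H^1_b(\mu)$ and $BMO^j_b(\mu)$ as subspaces of the space of locally integrable functions modulo $\cN$. The seminorms $\int_B|f-f_B|\wrt\mu$, $B\in\cB_b$, give this space a Hausdorff topology for which all the inclusions are continuous. The notation $(\cdot,\cdot)_{[\theta]}$ and $(\cdot,\cdot)_{\theta,u}$ for the complex and real methods is that of \cite{BL}.

\begin{theorem}\label{t: interpolation}
Suppose that \Mb\ and \MI\ hold, and that $0<\theta<1$. Then:
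\begin{enumerate}
\item[(i)] if $1\le s<\infty$, $p=s/(1-\theta)$ and $j=1,2$, then $\bigl(L^s(\mu),BMO^j_b(\mu)\bigr)_{[\theta]}=L^p(\mu)$;
\item[(ii)] if $1<s<\infty$ and $1/p=1-\theta+\theta/s$, then $\bigl(H^1_b(\mu),L^s(\mu)\bigr)_{[\theta]}=L^p(\mu)$;
\item[(iii)] if $p=1/(1-\theta)$ and $1\le u\le\infty$, then
$$
\bigl(H^1_b(\mu),BMO_b(\mu)\bigr)_{[\theta]}=L^p(\mu),\qquad
\bigl(H^1_b(\mu),BMO_b(\mu)\bigr)_{\theta,u}=L^{p,u}(\mu).
$$
\end{enumerate}
The norms are equivalent, and in \textup{(i)} and \textup{(ii)} the constants depend only on $p$, $q$, $K$, $\ep$ and $\sigma$.
\end{theorem}

\begin{proof}
We start with (i), adapting the argument of \cite{FS}. The natural map from $L^\infty(\mu)$ to $BMO^j_b(\mu)$ is a contraction. So $L^p(\mu)=(L^s(\mu),L^\infty(\mu))_{[\theta]}$ embeds contractively in the interpolation space.

For the reverse inclusion, consider a finite sum $F(z)=\sum_k\varphi_k(z)f_k$, where each $f_k$ is in $L^s(\mu)\cap BMO^j_b(\mu)$ and $\varphi_k(z)=\exp(\delta_kz^2+\lambda_kz)$, with $\delta_k>0$ and $\lambda_k$ real. Put
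$$
\Vert F\Vert=\sup_{t\in\R}\max\bigl\{\norm{F(it)}{s},\norm{F(1+it)}{BMO^j_b}\bigr\}.
$$
Such sums are dense in Calder\'on's space of analytic functions for this couple \cite[Lemma~4.2.3]{BL}. It therefore suffices to bound $\norm{F(\theta)}{p}$ by a multiple of $\Vert F\Vert$.

The Poisson kernel of the strip provides probability measures $\nu_0$ and $\nu_1$ on $\R$ such that every linear combination $g$ of the $\varphi_k$ satisfies
$$
\log|g(\theta)|\le(1-\theta)\int\log|g(it)|\wrt\nu_0(t)+\theta\int\log|g(1+it)|\wrt\nu_1(t)
$$
\cite[Lemma~4.3.2]{BL}. By Jensen's inequality,
$$
|g(\theta)|^{1/q}\le\Bigl(\int|g(it)|^{1/q}\wrt\nu_0(t)\Bigr)^{1-\theta}\Bigl(\int|g(1+it)|^{1/q}\wrt\nu_1(t)\Bigr)^\theta .
$$
Apply this to $g(z)=F(z)(y)-F(z)(y')$ and average over $(y,y')$ in $B\times B$, where $B$ is in $\cB_b$. H\"older's inequality on $B\times B$, followed by Jensen's inequality in $t$, gives
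$$
\omega(F(\theta),B)\le\Bigl(\int\omega(F(it),B)\wrt\nu_0(t)\Bigr)^{1-\theta}\Bigl(\int\omega(F(1+it),B)\wrt\nu_1(t)\Bigr)^\theta .
$$
The last integral is at most $2\Vert F\Vert$. Hence, pointwise on $M$,
$$
S(F(\theta))\le(2\Vert F\Vert)^\theta\Bigl(\int S(F(it))\wrt\nu_0(t)\Bigr)^{1-\theta}.
$$
Since $p(1-\theta)=s$, Minkowski's inequality and \eqref{f: S} yield $\norm{S(F(\theta))}{p}\le(2K)^q\Vert F\Vert$. Now $F(\theta)$ is in $L^s(\mu)$, so \eqref{f: main} applies to it, and
$$
\norm{F(\theta)}{p}\le p\,\Lambda\,(2/\sigma)^{1+1/p}(2K)^q\,\Vert F\Vert .
$$
This proves (i).

For (ii), let $\cV$ be the linear span of the bounded atoms. It is dense in $H^1_b(\mu)$, because an atom on $B$ is a limit in $L^2(B)$ of bounded functions of mean zero. It is also dense in $L^v(\mu)$ for $1<v<\infty$, because a function in $L^{v'}(\mu)$ which annihilates $\cV$ lies in $\cN$, and so vanishes.

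Write $X=(H^1_b(\mu),L^s(\mu))_{[\theta]}$ and $D=H^1_b(\mu)\cap L^s(\mu)$. Then $X$ embeds contractively in $(L^1(\mu),L^s(\mu))_{[\theta]}=L^p(\mu)$. By Proposition~\ref{p: duality}, functions in $BMO^2_b(\mu)$ and $L^{s'}(\mu)$ induce the same functional on $D$ exactly when they differ by an element of $\cN$. So the dual couple is the one treated in (i). When the intersection of a couple is dense in both spaces and one of them is reflexive, complex interpolation commutes isometrically with duality \cite[Cor.~4.5.2]{BL}. Therefore
$$
X^*=\bigl(BMO^2_b(\mu),L^{s'}(\mu)\bigr)_{[\theta]}=L^{p'}(\mu).
$$
To identify the pairing, write $f$ in $L^{p'}(\mu)$ as $f_0+f_1$, with $f_0$ in $BMO^2_b(\mu)$ and $f_1$ in $L^{s'}(\mu)$. If $g$ is in $D$, then $fg$ and $f_1g$ are integrable, hence so is $f_0g$. By Proposition~\ref{p: duality} the value of the functional at $g$ is $\int fg\wrt\mu$. It follows that $\norm{g}{X}\le C\norm{g}{p}$ on $D$, with the constant from (i). As $D$ is dense in $X$ and in $L^p(\mu)$, (ii) is proved.

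To prove (iii) we use T.~Wolff's reiteration theorem \cite{W}. It states that if $X_1,\dots,X_4$ are compatible Banach spaces, $X_1\cap X_4$ is a dense subspace of $X_2$ and of $X_3$, $X_2=(X_1,X_3)_{[\phi]}$ and $X_3=(X_2,X_4)_{[\eta]}$, then $X_2=(X_1,X_4)_{[\xi]}$ with $\xi=\phi\eta/(1-\phi+\phi\eta)$. Take for these spaces $H^1_b(\mu)$, $L^p(\mu)$, $L^{2p}(\mu)$ and $BMO_b(\mu)$. Then $X_1\cap X_4$ contains $\cV$, and it lies in $X_2\cap X_3$ by (i) with $s=1$. By (i) and (ii) the other hypotheses hold with $\eta=1/2$ and $\phi=2\theta/(1+\theta)$, so that $\xi=\theta$.

Finally, real interpolation between two complex interpolation spaces of a couple gives the real interpolation spaces of that couple \cite[Thm~4.7.2]{BL}. So the second formula in (iii) follows from the first and from the real interpolation of Lebesgue spaces.
\end{proof}

\begin{remark}
Property \Mb\ cannot be omitted from Theorem~\ref{t: interpolation}. Our example is a continuous version of a tree with a flow measure \cite{LSTV}. Let $M$ be the metric tree of degree three with edges of length one, hanging from one of its ends. Let $d:M\to\R$ be the depth, which is an integer at the vertices, and let $\mu$ be $2^{-\lceil d\rceil}$ times length. If $E$ has finite measure, then for almost every $x$ in $E$ the function $r\mapsto\cA_r\one_E(x)$ passes continuously from $1$ to $0$. So (MI$_\infty$) holds.

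Let $B=B(x,r)$, with $r\ge1$, and let $x^*$ be the point at distance $r$ above $x$. A point of $B$ at distance $t$ from $x^*$ lies below the point of the segment $[x^*,x]$ at distance $t/2$ from $x^*$. There are thus at most $2^{1+t/2}$ such points, and
$$
\int_B\rho(y,x^*)\wrt\mu(y)\le2^{-d(x^*)}\int_0^\infty t\,2^{1-t/2}\wrt t,\qquad\mu(B)\ge2^{-d(x^*)-2}.
$$
Hence the $1$-Lipschitz functions form a bounded subset of $BMO_\infty(\mu)$. Fix a vertex of depth $0$, and let $f_N$ equal $(N-|d-N|)_+$ below it and $0$ elsewhere. Then $f_N$ is $1$-Lipschitz and $\norm{f_N}{p}^p=2N^{p+1}/(p+1)$. The inequality $\norm{f}{4}^2\le C\norm{f}{2}\norm{f}{BMO_\infty}$, which part (i) would imply, fails for $f_N$ as $N\to\infty$.
\end{remark}

\section{Interpolation and property (I)}\label{s: (I)}

On locally regular spaces the results above take a purely geometric form.

\begin{theorem}\label{t: equivalence}
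Suppose that $M$ is locally regular. Then these conditions are equivalent:
\begin{enumerate}
\item[(i)] \Ik\ holds for some $\kappa>0$;
\item[(ii)] for some finite $b$ and some $p$ in $(0,\infty)$ there is $C$ such that $\norm{f}{p}\le C\norm{f^{\sharp,b}}{p}$ for all bounded functions $f$ with bounded support;
\item[(iii)] for some finite $b$ and some $\theta$ in $(0,1)$ we have $L^2(\mu)\cap\cN=\{0\}$ and $\bigl(L^2(\mu),BMO_b(\mu)\bigr)_{[\theta]}=L^{2/(1-\theta)}(\mu)$.
\end{enumerate}
Moreover, \Ik\ implies Theorem~\textup{\ref{t: sharp}~(ii)} and the conclusions of Corollary~\textup{\ref{c: rearrangement}} and Theorem~\textup{\ref{t: interpolation}} for every finite $b\ge3\kappa$. Property \textup{(I)} implies them for every finite $b>0$.
\end{theorem}

\begin{proof}
The last two assertions follow from Proposition~\ref{p: I to MI}, and they show that (i) implies (ii) and (iii). For the converses, let $A$ be a bounded open set.

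Assume (ii), and put $E=A\setminus A_b$. If $x$ is not in $A$, then $B(x,b)$ misses $E$. If $x$ is in $A\setminus A_{2b}$, then $B(x,b)\subset E$. Hence $(\one_E)^{\sharp,b}\le\one_{A_{2b}}$, and
$$
\mu(A)=\mu(E)+\mu(A_b)\le(C^p+1)\,\mu(A_{2b}).
$$
This is (i) with $\kappa=2b$.

Assume (iii), and put $p=2/(1-\theta)$. Then $\norm{f}{p}\le C\norm{f}{2}^{1-\theta}\norm{f}{BMO_b}^\theta$ on $L^2(\mu)\cap BMO_b(\mu)$. The function $f(x)=\min\{1,\rho(x,A^c)/\kappa\}$ has Lipschitz constant at most $1/\kappa$, so $\norm{f}{BMO_b}\le2b/\kappa$. Therefore
$$
\mu(A\setminus A_\kappa)\le C^p\,(2b/\kappa)^{\theta p}\,\mu(A).
$$
For $\kappa$ large, independently of $A$, this gives $\mu(A_\kappa)\ge\mu(A)/2$.
\end{proof}

\begin{remark}
By Proposition~\ref{p: regular}~(i), the theorem applies to all the spaces considered in \cite{CMM}. Part (ii) of that proposition gives new examples. Let $n\ge2$, and on $\R^n$ let $\mathrm{d}\mu=e^{x_1}v(x_2,\dots,x_n)\wrt x$, where $v$ is \emph{any} positive locally integrable function. Translation by $\kappa$ in the first coordinate maps $A\setminus A_\kappa$ into $A$ and multiplies $\mu$ by $e^\kappa$. Hence $\mu(A_\kappa)\ge(1-e^{-\kappa})\mu(A)$, and (I) holds. For $v=\exp(-x_2^2)$, say, $\mu$ is not locally doubling.
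\end{remark}

\section{Applications}\label{s: Applications}

We now derive estimates which are uniform in the dimension. Our first application is to $\R^n$, with Lebesgue measure, the distance given by an arbitrary norm, and $b=\infty$. The $\ell^\infty$ norm yields the space $BMO$ defined by cubes, as in \cite{BDG}. We use a theorem of J.~Bourgain \cite{Bo}: the centred maximal operator associated with the dilates of a symmetric convex body in $\R^n$ has norm on $L^2(\R^n)$ at most an absolute constant.

\begin{theorem}\label{t: Euclidean}
There is an absolute constant $C$ such that, for every $n$ and every norm on $\R^n$:
\begin{enumerate}
\item[(i)] $\norm{f}{p}\le C\,p\,\norm{f^{\sharp,\infty}}{p}$ for all $p$ in $[1,\infty)$ and all $f$ in $L^p(\R^n)$;
\item[(ii)] $\norm{f^*}{BMO(\R^+)}\le C\,\norm{f}{BMO_\infty}$ for all rearrangeable $f$ in $BMO_\infty$.
\end{enumerate}
The constants in Theorem~\textup{\ref{t: interpolation}~(i)} and \textup{(ii)} depend only on $p$.
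\end{theorem}

\begin{proof}
Bourgain's theorem gives (M$_\infty$) with $q=2$ and $K$ absolute. Let $E$ have finite measure and let $x$ be a point of density of $E$. The continuous function $r\mapsto\cA_r\one_E(x)$ tends to $1$ at the origin and to $0$ at infinity, so it takes the value $1/2$. Thus (MI$_\infty$) holds with $\ep=1/4$ and $\sigma=1$. Now apply Theorem~\ref{t: sharp}, Corollary~\ref{c: rearrangement} and Theorem~\ref{t: interpolation}.
\end{proof}

The linear growth in $p$ cannot be improved. The function $f(x)=\log^+(1/|x|)$ on $\R$ satisfies $\norm{f}{p}\ge p/e$, while its sharp function is in $L^2\cap L^\infty$.

Our second application is to the real hyperbolic space $\Hn$ of curvature $-1$, with $n\ge2$. Here we use a theorem of H.-Q.~Li \cite[Thm~1.1]{Li}: the centred maximal operator on $\Hn$ is bounded on $L^2$, with a bound independent of $n$.

\begin{theorem}\label{t: hyperbolic}
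Let $M=\Hn$, with its Riemannian distance and measure.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, if $b\ge n^{-1/2}$, then
$$
\norm{f}{p}\le C\,p\,\norm{f^{\sharp,b}}{p}\qquad\forall p\in[1,\infty)\quad\forall f\in L^p(\mu).
$$
For such $b$ the constants in Theorem~\textup{\ref{t: interpolation}~(i)} and \textup{(ii)} depend only on $p$.
\item[(ii)] If $b$ is finite and $\norm{f}{2}\le C'\norm{f^{\sharp,b}}{2}$ for all $f$ in $L^2(\mu)$, then $C'\ge2/(b\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the half space $\{(x,y):x\in\R^{n-1},\ y>0\}$, where $\mathrm{d}\mu=y^{-n}\wrt x\wrt y$. Put $\tau=(n-1)/2$ and $u(x,y)=y^\tau$. Then $\Delta u=-\tau^2u$ and $\Delta(u^2)=0$, where $\Delta$ is the Laplace--Beltrami operator.

Horizontal translations and dilations act transitively by isometries and multiply $u$ by constants. So the mean of $u$ on a sphere of radius $r$ is $\varphi(r)$ times its value at the centre, for a positive function $\varphi$ with $\varphi(0)=1$. Set
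$$
V(r)=\int_0^r\sinh^{n-1}t\wrt t,\qquad\psi(r)=\frac1{V(r)}\int_0^r\varphi(t)V'(t)\wrt t .
$$
Then $\cA_ru=\psi(r)u$, and the divergence theorem gives $\varphi'=-\tau^2\psi\,V/V'$. In particular $\varphi$ decreases, and $\varphi\le\psi\le1$.

From $V(r)\cosh r\ge(\sinh^nr)/n$, and from $\sinh(tr)\le t\sinh r$ for $t$ in $[0,1]$, we get
$$
\frac{\tanh r}n\le\frac{V(r)}{V'(r)}\le\frac rn .
$$
Also $n/16\le\tau^2/n\le n/4$. Thus $-nr/4\le\varphi'(r)\le-(n/16)\varphi(r)\tanh r$, and by integration
\begin{equation}\label{f: phi}
1-nr^2/8\le\varphi(r)\le(\cosh r)^{-n/16}.
\end{equation}

To prove (i), take $r=n^{-1/2}$. Then $\cosh^n(r/2)\ge(1+1/(8n))^n\ge9/8$. Since $V(r/2)\le V(r)/2$, it follows from \eqref{f: phi} that
$$
\psi(r)\le\frac{1+\varphi(r/2)}2\le1-2c_0,\qquad\text{where}\quad c_0=\frac{1-(8/9)^{1/16}}4 .
$$
The kernel of $\cA_r$ is symmetric and nonnegative. Schur's test with the function $u$ shows that $\cA_r$ has norm at most $1-2c_0$ on $L^2(\mu)$. Let $E$ have finite measure and put $F=\{z\in E:\cA_r\one_E(z)\ge1-c_0\}$. Then
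$$
(1-c_0)\,\mu(F)\le\int_E\cA_r\one_E\wrt\mu\le(1-2c_0)\,\mu(E),
$$
whence $\mu(E\setminus F)\ge c_0\mu(E)$. By Lemma~\ref{l: crossing}, with $J_b=1$, property \MI\ holds for all $b\ge r$ with $\ep=\sigma=c_0$. Li's theorem gives \Mb\ with $q=2$ and $K$ absolute. So (i) follows from Theorems~\ref{t: sharp} and~\ref{t: interpolation}.

It remains to prove (ii). Since $u^2$ is harmonic, $\cA_r(u^2)=u^2$. By \eqref{f: phi}, the variance of $u$ on $B(z,r)$ is
$$
\bigl(1-\psi(r)^2\bigr)u(z)^2\le2\bigl(1-\varphi(r)\bigr)u(z)^2\le nr^2u(z)^2/4 .
$$
Hence $u^{\sharp,b}\le(b\sqrt n/2)\,u$. For large $Y$ define
\begin{align*}
\Omega&=\{|x|<Y^2,\ 1<y<Y\},\\
\Omega^-&=\{|x|<Y^2-Y,\ e^b<y<e^{-b}Y\},\\
\Omega^+&=\{|x|<Y^2+e^bY,\ e^{-b}<y<e^bY\},
\end{align*}
and put $f=u\one_\Omega$. A point $(x',y')$ at distance less than $b$ from $(x,y)$ satisfies $|x'-x|<e^by$ and $e^{-b}<y'/y<e^b$. Therefore $f^{\sharp,b}=u^{\sharp,b}$ on $\Omega^-$, $f^{\sharp,b}=0$ off $\Omega^+$, and $f^{\sharp,b}\le2e^{\tau b}u$ everywhere. With respect to the measure $u^2\wrt\mu=y^{-1}\wrt x\wrt y$, the ratio of the measures of $\Omega^+\setminus\Omega^-$ and $\Omega$ tends to $0$ as $Y\to\infty$. Consequently
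$$
\limsup_{Y\to\infty}\frac{\norm{f^{\sharp,b}}{2}}{\norm{f}{2}}\le\frac{b\sqrt n}2,
$$
and (ii) follows.
\end{proof}

\end{document}
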